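# The Exact Scaling Law for Activity Detection in Massive MIMO, and a Fast Detector That Attains It

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider *activity detection* (AD) at a base station with $M$ antennas. Each of $N$ users owns a pilot of length $L$, about $K\gg L$ of them transmit in one coherence block, and their large-scale fading coefficients are unknown. Haghighatshoar, Jung and Caire showed that $K$ can be of order $L^2/\log^2(N/K)$, using detectors whose cost is proportional to $N$. For $N/K\to\infty$ and any finite load $R=K\log(N/K)/L^2$, we determine the number of antennas needed for a vanishing fraction of errors up to a factor $1+o(1)$. The converse covers all pilots and all detectors. When the large-scale fading coefficients are equal, the answer is
$$M=2\Big(\frac{K+1/\mathsf{snr}}{L}\Big)^2\log\frac NK\cdot\Big(\frac{e^R-1}{R}\Big)^2,$$
and the usual i.i.d. pilots need strictly more antennas at every $R>0$, even under exhaustive search. For every bounded fading law, we attain the limit with a detector that performs $O(KL^2\log\log(N/K))$ operations on the sample covariance matrix. The detector thus runs in polynomial time even when $N$ is almost exponential in $L$.

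## I. Introduction

In machine-type communication, a base station (BS) serves a very large population of devices, few of which transmit at any one time. Its first task is to find out which ones. Orthogonal pilots cannot be given to all devices, because a fading channel stays constant only over a *coherence block* (CB) of $L$ signal dimensions. Methods that estimate the channel vectors together with the activities, such as approximate message passing [2], are analyzed for a number of active users $K$ proportional to $L$.

Haghighatshoar, Jung and Caire [1] worked instead with the sample covariance matrix. They showed that, with i.i.d. pilots and $M\gg K$ antennas, non-negative least squares handles $K=O(L^2/\log^2(N/K))$ active users out of $N$. Fengler et al. [3] obtained the same scaling for an exhaustive maximum likelihood (ML) search. The limit $M\to\infty$ was studied in [4], [5], and deterministic pilots that require many more antennas were given in [6]. Finite-blocklength bounds and order-wise scaling laws, based on random coding and exhaustive decoding, appear in [7], [8]. When every antenna sees an independent measurement matrix, the order $(K/L)^2\log N$ for the number of samples is known [9].

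These works leave two questions open. The first is how many antennas are really needed when the pilots are chosen as well as possible. The second is whether that limit can be reached efficiently. The detectors of [1], [3] spend order $NL^2$ operations per sweep. This is prohibitive when an identity is a message of, say, 100 bits, as in unsourced random access [10].

In this paper we answer both questions for $N/K\to\infty$ and $K\gg L\log L$. We show that: **i)** the number of antennas has a sharp threshold, given by a variational formula in the load and the large-scale fading law; **ii)** this threshold is attained by a covariance-based detector whose cost depends on $N$ only through a factor $\log\log N$; **iii)** for equal fading coefficients the formula has a closed form, and i.i.d. pilots fall short of it at every positive load.

Our construction cuts each pilot into segments. Once the first segments of a user are known, its next segment enters the covariance matrix linearly, through its correlation with them. The quadratic problem thereby becomes a short sequence of linear multiple-access problems, which together use almost all entries of the matrix.

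Several ingredients are borrowed. A short header that selects a pilot is used in [11], and decoded symbols are reused as training in [12]. We use Forney's concatenated codes [13] and spatial coupling [15], which was applied to multiple access in [16]. Lemma 1 is a version of the potential argument of [17]. Exponential power profiles are familiar from successive decoding [14]. The converse combines the standard multiple-access genie with the weights of a robust scatter estimator [18].

### A. Notation

Our $L,N,K$ are the $D_c,K_c,A_c$ of [1]. Vectors and matrices are in boldface. We write $\|\cdot\|$ for the Euclidean or operator norm, $\|\cdot\|_F$ for the Frobenius norm, and $[n]=\{1,\dots,n\}$. Logarithms are natural. Limits are taken as $L\to\infty$, and $o_P,O_P$ denote orders in probability.

## II. Problem Formulation

### A. Signal Model

As in [1], the BS observes the $L\times M$ matrix
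$$\mathbf Y=\sum_{k=1}^N\sqrt{b_kg_k}\,\mathbf a_k\mathbf h_k^{\mathsf T}+\mathbf Z. \tag{1}$$
Here $\mathbf h_k\sim\mathcal{CN}(0,\mathbf I_M)$, and $\mathbf Z$ has i.i.d. $\mathcal{CN}(0,\sigma^2)$ entries. The activities $b_k$ are Bernoulli$(K/N)$, and $\mathcal A=\{k:b_k=1\}$. The large-scale fading coefficients $g_k$ are copies of a bounded random variable $G$ with $\mathbb EG=1$, essential infimum $g_{\min}>0$ and essential supremum $g_{\max}$. All these variables are independent, and $\mathsf{snr}=1/\sigma^2$.

The pilots obey the energy constraint
$$\frac1N\sum_{k=1}^N\|\mathbf a_k\|^2\le L. \tag{2}$$
The pilots and the detector may depend on the system parameters and on the law of $G$, but not on the values $g_k$.

Given the $b_kg_k$, the columns of $\mathbf Y$ are i.i.d. Gaussian vectors. Their covariance and sample covariance are
$$\boldsymbol\Sigma=\sigma^2\mathbf I+\sum_kb_kg_k\mathbf a_k\mathbf a_k^{\mathsf H},\qquad \widehat{\boldsymbol\Sigma}=\frac1M\mathbf Y\mathbf Y^{\mathsf H}.$$

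### B. Performance Metric and Scaling Regime

A detector outputs a set $\widehat{\mathcal A}$. Its error is the expected number of misses and false alarms per active user,
$$\varepsilon=\mathbb E|\mathcal A\,\triangle\,\widehat{\mathcal A}|/K.$$
Put $\ell=\log(N/K)$ and $K_\sigma=K+1/\mathsf{snr}$. Throughout, the law of $G$ is fixed and
$$\ell\to\infty,\qquad \frac K{L\log L}\to\infty,\qquad |\log\mathsf{snr}|=O(\log L),\qquad \frac{K\ell}{L^2}\to R\in[0,\infty). \tag{3}$$
We measure the number of antennas by the limit
$$\frac{M}{2(K_\sigma/L)^2\,\ell}\to m\in(0,\infty). \tag{4}$$
These conditions imply
$$K=o(L^2),\qquad \ell=o(L),\qquad M\to\infty,\qquad \log M=O(\log L),\qquad \frac{MK}{K_\sigma^2}\to2mR. \tag{5}$$

## III. The Scaling Law

Let $X$ be a positive integrable random variable with quantile function $q_X$. For $0<t\le1$ define
$$s_X(t)=\int_0^tq_X(u)^2\,du,\qquad \varphi_R(t)=\frac{e^{2Rt}-1}{2R},$$
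with $\varphi_0(t)=t$. Set
$$\Lambda_R(X)=(\mathbb EX)^2\sup_{0<t\le1}\frac{\varphi_R(t)}{s_X(t)},\qquad m^*(R,G)=\inf_P\Lambda_R(PG). \tag{6}$$
The infimum is over positive integrable $P$ independent of $G$. The variable $P$ describes the power of a pilot, and $X=PG$ the received power.

We call pilots *isotropic* if $\|\mathbf a_k\|^2=L$ for all $k$ and $\lambda_{\min}(N^{-1}\sum_k\mathbf a_k\mathbf a_k^{\mathsf H})\to1$. Independent pilots with i.i.d. centered unit-magnitude entries, or uniform on the sphere, are isotropic with probability tending to one.

**Theorem 1 (Converse).** Assume (3) and (4). If $m<m^*(R,G)$, then $\liminf\varepsilon>0$ for all pilots satisfying (2) and all detectors. For isotropic pilots, the same holds whenever $m<\Lambda_R(G)$. $\square$

*Proof:* See Appendix A.

**Theorem 2 (Fast achievability).** Assume (3) and (4), and let $m>m^*(R,G)$. There are pilots satisfying (2) for which Algorithm 1 below has $\varepsilon\to0$. Given $\widehat{\boldsymbol\Sigma}$, the algorithm uses $O(KL^2\log\ell)$ arithmetic operations. All $N$ pilots are generated from a table of $O(KL^2\log\ell)$ numbers. If $K\cdot\mathsf{snr}\to\infty$, the pilots can be chosen with $\|\mathbf a_k\|^2=L$ for every $k$. $\square$

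*Proof:* See Appendix D. The implied constants depend on $m$, $R$ and the law of $G$.

**Theorem 3 (Value of the threshold).** Let $c_R=(e^R-1)/R$, with $c_0=1$. Then
$$c_R^2\le m^*(R,G)\le c_R^2/g_{\min}^2,\qquad m^*(0,G)=1/g_{\min}^2.$$
In particular, for $G\equiv1$ we have $m^*=c_R^2$, attained by $P=e^{RU}$ with $U$ uniform on $[0,1]$. In this case, for $R>0$,
$$\frac{\Lambda_R(G)}{m^*}=\frac R2\coth\frac R2>1.\qquad\square$$

*Proof:* See Appendix B.

For $G\equiv1$ and fixed SNR, the threshold can be rewritten as a formula for the number of detectable users:
$$K\simeq\frac{L^2}{\ell}\,\log\Big(1+\frac1L\sqrt{\frac{M\ell}{2}}\Big). \tag{7}$$
For small $M$ this is $L\sqrt{M/(2\ell)}$. For large $M$ it keeps growing logarithmically, so every finite load is feasible.

**Remark 1.** Formula (6) has a simple reading. The sample covariance offers $L^2$ real dimensions. The noise variance in each is proportional to the *square of the total* received power, while the signal energy is proportional to the *sum of the squared* powers. The supremum over $t$ expresses the sum-rate constraint for the weakest fraction $t$ of the users. Spreading the powers raises the sum of squares at a fixed total, which is why equal powers are suboptimal. $\lozenge$

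**Remark 2.** The range $K=O(L^2/\ell^2)$ of [1], [3] corresponds to $R=0$. There, at fixed SNR, Theorem 2 needs only $M=O(K/\ell)$ antennas, compared with $M\gg K$ in [1]. The guarantees are of different types: the bound in [1] holds for all activity patterns, whereas $\varepsilon$ averages over them. The conjectural analysis in [5], transferred to complex pilots, places the identifiability limit of the non-negative relaxations at $R=1/2$. Theorem 2 has no such ceiling. $\lozenge$

## IV. Proposed Pilots and Algorithm

### A. Powers and Decoding Schedule

Fix $m>m^*$ and choose $P$ with $\Lambda_R(PG)<m$. Finiteness of $\Lambda_R(PG)$ forces $P$ to be bounded away from zero.

We may also take $P$ bounded above. Replacing $P$ by $\min(P,p)$ does not increase the mean of $PG$, and it leaves the quantiles of $PG$ unchanged below a level $t_0$ that tends to one as $p\to\infty$. Hence $\Lambda_R$ grows by a factor of at most $\varphi_R(1)/\varphi_R(t_0)$. Since $\Lambda_R$ is scale invariant, we normalize $\mathbb EP=1$ and put $X=PG$.

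Define
$$\psi(s)=\frac{\log(1+2mRs)}{2R},\qquad \psi'(s)=\frac m{1+2mRs},$$
with $\psi(s)=ms$ if $R=0$. The ratio $\psi(s_X(t))/t$ is continuous on $(0,1]$ and exceeds one there. Its limit at $t=0$ is at least $m/\Lambda_R(X)>1$. So there is $\eta\in(0,1/10)$ with
$$\psi(s_X(t))\ge(1+5\eta)\,t\qquad\text{for all }t\in(0,1]. \tag{8}$$

Partition $(0,\infty)$ into finitely many intervals, called *classes* and numbered $a=1,2,\dots$ in increasing order. We require that no endpoint is an atom of $X$, that each class has probability $\pi_a>0$, and that $X$ varies by a factor of at most $1+\eta$ within a class. Let $e_a=\mathbb E[X^2;\,X\in\text{class }a]$.

For integers $w\ge2$ and $\Theta$, a *type* is a pair $(a,\tau)$ with *offset* $\tau\in[\Theta]$. It occupies the *slots* $\tau,\dots,\tau+w-1$. A set $\mathcal U$ of types produces in slot $i$ the interference
$$\bar s_i(\mathcal U)=\frac1w\sum_{(a,\tau)\in\mathcal U:\ \tau\le i<\tau+w}e_a.$$
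A type $(a,\tau)\in\mathcal U$ is *removable* if
$$\frac{e_a}{\pi_a}\cdot\frac1w\sum_{i=\tau}^{\tau+w-1}\psi'\big(\bar s_i(\mathcal U)\big)\ge1+4\eta. \tag{9}$$
Let $\mathcal U_1$ contain all types. Round $r$ deletes all removable types from $\mathcal U_r$, leaving $\mathcal U_{r+1}$.

**Lemma 1.** There is $w$ such that, for every $\Theta$, all types are deleted within a finite number $T$ of rounds. $\square$

*Proof:* See Appendix C.

Fix such a $w$. Then fix $\Theta$, an integer $J$ and $\delta>0$ so that, with $\beta=\Theta/(\Theta+w-1)$,
$$\frac{\beta^2(1+4\eta)}{(1+\eta)^3}>1,\qquad (1+\eta)(1-2\delta)\Big(1-\frac1J\Big)>1. \tag{10}$$
Put $v_i^r=1+2mR\,\bar s_i(\mathcal U_r)$. None of these quantities depends on $L$.

### B. Pilot Sequences

Each pilot consists of segments $0,\dots,J-1$ of length $L_0=2\lfloor(L-1)/(2J)\rfloor$. Unused coordinates, including the last one, are zero.

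**Identities.** There are $N_0=\lceil K\log\ell\rceil$ *headers*. Let $Q$ be the power of two in $[\ell,2\ell)$. For $j\in[J-1]$, take a Reed–Solomon code over $\mathbb F_Q$ of length
$$n_j=\Big\lfloor(1+\eta)\,\frac{2j}{J^2}\,\frac{\ell}{\log Q}\Big\rfloor$$
and dimension $n_j-2\lfloor\delta n_j\rfloor$. It corrects $\lfloor\delta n_j\rfloor$ errors in $O(n_j^2)$ field operations.

User $k$ has header $k\bmod N_0$. The base-$Q$ digits of $\lfloor k/N_0\rfloor$ are split into $J-1$ messages, one for each code. They fit for large $L$ by (10), because $\sum_j2j/J^2=1-1/J$.

**Table.** The following variables are drawn independently for each header $h$.

1. A power $P_h$, distributed as $P$.
2. Two vectors $\mathbf s_h,\mathbf s_h'\sim\mathcal{CN}(0,P_h\mathbf I_{L_0/2})$. Stacked, they form segment $0$.
3. For each $j\in[J-1]$, a uniform offset $\tau_{h,j}\in[\Theta]$.
4. For each $j$, position $n\in[n_j]$ and symbol $z\in\mathbb F_Q$, an *inner word* $\mathbf c_{h,j,n,z}$. It has $\Theta+w-1$ slots of $d_j=\lfloor L_0/(n_j(\Theta+w-1))\rfloor$ coordinates each. Its entries are i.i.d. $\mathcal{CN}(0,P_h\Theta/w)$ in slots $\tau_{h,j},\dots,\tau_{h,j}+w-1$, and zero elsewhere.

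Segment $j$ of a user's pilot is the concatenation of the $n_j$ inner words selected by its $j$-th Reed–Solomon codeword. By (3) and (5), $Q$, $n_j$ and $d_j$ all tend to infinity.

### C. Detection Algorithm

For an $L\times L$ matrix, the subscript $0$ denotes the block between the first and second halves of segment $0$. A subscript $j\ge1$ denotes the block with rows in segment $j$ and columns in segments $0,\dots,j-1$.

For a vector $\mathbf y$ indexed by segment $j$, let $\mathbf y[n,i]$ be its part in position $n$ and slot $i$. In round $r$, the *score* of symbol $z$ for header $h$ at position $n$ is
$$S(z)=\sum_i\frac1{v_i^r}\,\mathrm{Re}\big(\mathbf c_{h,j,n,z}[i]^{\mathsf H}\,\mathbf y[n,i]\big). \tag{11}$$

---

**Algorithm 1: Activity Detection by Successive Covariance Decoding**

**Input:** $\widehat{\boldsymbol\Sigma}$.

1. For each header, compute $\hat g_h=\mathrm{Re}(\mathbf s_h^{\mathsf H}\widehat{\boldsymbol\Sigma}_0\mathbf s'_h)/(\|\mathbf s_h\|^2\|\mathbf s_h'\|^2)$. Let $\mathcal H=\{h:\hat g_h\ge g_{\min}/2\}$. If $|\mathcal H|>2K$, output $\emptyset$.
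2. For $h\in\mathcal H$, replace $\hat g_h$ by $\min(\hat g_h,g_{\max})$. Let $\hat a_h$ be the class of $P_h\hat g_h$, and let $\hat{\mathbf p}_h$ be segment $0$ of $h$.
3. For each stage $j=1,\dots,J-1$:
   - Form the matrix $\widehat{\mathbf B}$ with columns $\hat g_h\hat{\mathbf p}_h$, $h\in\mathcal H$. Cap its singular values at $\sqrt{2g_{\max}K}$ to obtain $\widetilde{\mathbf B}$, with columns $\tilde{\mathbf b}_h$. Set $\mathbf W_1=\widehat{\boldsymbol\Sigma}_j$.
   - For $r=1,\dots,T$, let $\mathcal H_r$ contain the $h\in\mathcal H$ whose type $(\hat a_h,\tau_{h,j})$ is deleted in round $r$.
     - For $h\in\mathcal H_r$, put $\mathbf y=\mathbf W_r\hat{\mathbf p}_h$ and choose the symbol of highest score at each position.
     - Apply the Reed–Solomon decoder, taking the zero codeword if it fails. Let $\hat{\mathbf c}_h$ be the segment selected by the resulting codeword.
     - Set $\mathbf W_{r+1}=\mathbf W_r-\sum_{h\in\mathcal H_r}\hat{\mathbf c}_h\tilde{\mathbf b}_h^{\mathsf H}$.
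   - Append $\hat{\mathbf c}_h$ to $\hat{\mathbf p}_h$ for all $h\in\mathcal H$.

**Output:** the valid identities formed by the headers in $\mathcal H$ and their decoded messages.

---

Step 1 costs $O(N_0L^2)$ operations. Each stage costs $O(KL^2)$ for linear algebra, $O(KQL)$ for the scores and $O(Kn_j^2)$ for the outer code. The table has $O(N_0QL)$ entries. Since $n_j\le Q=o(L)$, this gives the complexity claims of Theorem 2.

Capping the singular values prevents wrongly decoded users from aligning in one direction and corrupting the next stage.

## V. Conclusion

We determined the antenna threshold for AD at every finite load, over all pilots and detectors, with unknown large-scale fading coefficients. The threshold is attained at a cost that is essentially independent of the number of potential users. To first order, therefore, exhaustive search saves no antennas when the pilots can be designed.

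The results are asymptotic, and the constants of the construction deteriorate as $m$ approaches $m^*$. They concern a vanishing fraction of errors. We have not treated error-free recovery of the whole active set, bounded $N/K$, or $K=O(L\log L)$.

## Appendix: Proofs of the Results

Besides Gaussian concentration for Lipschitz functions, we use two standard inequalities.

**(MC)** [19] If independent $L\times L$ positive semidefinite matrices have norms at most $\theta$ and their sum has mean $\mathbf I$, then for $u\in(0,1)$ the sum has $\lambda_{\min}\le1-u$ with probability at most $Le^{-u^2/(2\theta)}$.

**(SG)** [20] For $n$ independent vectors $\mathbf x_i\in\mathbb C^L$ with bounded sub-Gaussian norms, $\|\sum_i(\mathbf x_i\mathbf x_i^{\mathsf H}-\mathbb E\mathbf x_i\mathbf x_i^{\mathsf H})\|=O(\sqrt{nL}+L)$ with probability at least $1-2e^{-L}$.

### A. Proof of Theorem 1

Suppose that $\varepsilon\to0$ along a subsequence. We show that $m\ge m^*$. Write $x_k=b_kg_k$.

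**Step 1: whitening.** Choose $\omega\to\infty$ so slowly that $\theta=\omega L/K_\sigma$ satisfies $\theta\log L\to0$. Consider the equations
$$\mathbf S=\sigma^2\mathbf I+\frac KN\sum_k\alpha_k\mathbf a_k\mathbf a_k^{\mathsf H},\qquad \alpha_k=\min\Big\{1,\frac{\theta}{\mathbf a_k^{\mathsf H}\mathbf S^{-1}\mathbf a_k}\Big\}. \tag{12}$$
The right side of the first equation is a bounded, continuous and monotone function of $\mathbf S$. Iterating it from $\sigma^2\mathbf I$ therefore converges to a solution.

Let $\mathbf u_k=\sqrt{\alpha_k}\,\mathbf S^{-1/2}\mathbf a_k$ and $p_k=K_\sigma\|\mathbf u_k\|^2/L$. Then $p_k\le\omega$, with equality if $\alpha_k<1$. By (2), $\operatorname{tr}\mathbf S\le LK_\sigma$, so $\operatorname{tr}\mathbf S^{-1}\ge L/K_\sigma$. Hence
$$\frac KN\sum_k\|\mathbf u_k\|^2=L-\sigma^2\operatorname{tr}\mathbf S^{-1}\le\frac{LK}{K_\sigma}.$$
Thus the $p_k$ have average at most one. Along a further subsequence, their empirical law converges to that of some $P\ge0$ with $\mathbb EP\le1$. Put $X=PG$, with independent factors.

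Fix a continuity point $y>0$ of the law of $X$, and set
$$t=\mathbb P(X\le y),\qquad s=\mathbb E[X^2;X\le y]=s_X(t).$$
Split $x_k=U_k+V_k$, where $U_k=x_k1\{p_kx_k\le y\}$. We bound the mutual information $I=I(U;\mathbf Y\mid V)$ from both sides.

**Step 2: lower bound.** Let $\chi_k=1\{U_k>0\}$ and $\hat b_k=1\{k\in\widehat{\mathcal A}\}$. The pairs $(U_k,V_k)$ are independent, so
$$I\ge\sum_kI(U_k;\mathbf Y\mid V)\ge\sum_k\mathbb P(V_k=0)\,I(\chi_k;\hat b_k\mid V_k=0).$$
Apply the Donsker–Varadhan inequality with test function $\ell\chi_k\hat b_k$. Since $\mathbb P(\chi_k=1\mid V_k=0)\le2e^{-\ell}$, the $k$-th term is at least
$$\ell\,\mathbb P(\chi_k=\hat b_k=1)-2\,\mathbb P(\hat b_k=1).$$
We have $\sum_k\mathbb P(\chi_k=1)=(t+o(1))K$. Together with $\varepsilon\to0$ and $\ell\to\infty$, this gives
$$I\ge(t-o(1))K\ell. \tag{13}$$

**Step 3: reduction to the whitened model.** Write $\mathbf h_k=\sqrt{\alpha_k}\,\mathbf h_k'+\sqrt{1-\alpha_k}\,\mathbf h_k''$ with independent standard Gaussian vectors. Accordingly $\mathbf Y=\mathbf Y'+\mathbf Y''$, where $\mathbf Y'$ includes $\mathbf Z$.

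For large $L$ we have $\omega g_{\min}>y$, so $U_k=0$ whenever $\alpha_k<1$. Given $V$, the matrix $\mathbf Y''$ is then independent of $(U,\mathbf Y')$. Hence $I\le I(U;\mathbf Y'\mid V)$.

The columns of $\mathbf S^{-1/2}\mathbf Y'$ have conditional covariance
$$\mathbf C=\sigma^2\mathbf S^{-1}+\sum_kx_k\mathbf u_k\mathbf u_k^{\mathsf H},\qquad\mathbb E\mathbf C=\mathbf I.$$
Let $\mathbf C_V=\mathbb E[\mathbf C\mid V]$. By independence and (4),
$$M\,\mathbb E\|\mathbf C-\mathbf C_V\|_F^2\le M\sum_k\mathbb EU_k^2\,\|\mathbf u_k\|^4=2mK\ell\,(s+o(1)). \tag{14}$$
Also, $\mathbb E(\operatorname{tr}\mathbf C)^2\le L^2+g_{\max}^2\theta L$.

Apply (MC) to $\mathbf C$ and $\mathbf C_V$, splitting their deterministic part into small pieces. For each fixed $u>0$, both matrices have $\lambda_{\min}\ge1-u$ outside an event whose probability decays faster than any power of $L$. On that event they still have $\lambda_{\min}\ge\sigma^2/(LK_\sigma)\ge L^{-O(1)}$. Their traces have polynomially bounded fourth moments. By Cauchy–Schwarz, this event contributes $o(1)$ to the expectations below.

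**Step 4: upper bound for $R=0$.** The divergence between $\mathcal{CN}(0,\mathbf C)$ and $\mathcal{CN}(0,\mathbf C_V)$ is the Bregman divergence of $-\log\det$. By Taylor's formula, it is at most $\|\mathbf C-\mathbf C_V\|_F^2/(2\lambda^2)$ when both matrices dominate $\lambda\mathbf I$. The information $I$ is at most $M$ times the expected divergence. So (14) gives $I\le(ms+o(1))K\ell$, and (13) yields $t\le ms$.

**Step 5: upper bound for $R>0$.** Now $M/L\to\infty$. The sample covariance $\widehat{\mathbf C}$ of $\mathbf S^{-1/2}\mathbf Y'$ is a sufficient statistic, so
$$I\le \mathsf h(\widehat{\mathbf C}\mid V)-\mathsf h(\widehat{\mathbf C}\mid U,V).$$
Here $\mathsf h$ is differential entropy on the $L^2$-dimensional real space of Hermitian matrices with the Frobenius norm.

We have $\mathbb E\|\widehat{\mathbf C}-\mathbf C\|_F^2=\mathbb E(\operatorname{tr}\mathbf C)^2/M$, as computed in [1]. The Gaussian maximum-entropy bound and (14) give
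$$\mathsf h(\widehat{\mathbf C}\mid V)\le\frac{L^2}2\log\Big(\frac{2\pi e}M\big(1+2mRs+o(1)\big)\Big). \tag{15}$$

Next write $\widehat{\mathbf C}=\mathbf C^{1/2}(\mathbf G\mathbf G^{\mathsf H}/M)\mathbf C^{1/2}$, where $\mathbf G$ is an independent standard complex Gaussian $L\times M$ matrix. Conjugation by $\mathbf C^{1/2}$ has Jacobian $(\det\mathbf C)^L$. By Step 3, $\mathbb E\log\det\mathbf C\ge-o(L)$.

To bound the entropy of $\mathbf G\mathbf G^{\mathsf H}$, expose the rows of $\mathbf G$ in order. Given the first $i-1$ rows, their inner products with row $i$ form a complex Gaussian vector. Its covariance determinant is their Gram determinant, whose expected logarithm is at least $(i-1)\log(M-L)$. Given also these inner products, the squared norm of row $i$ is a shifted Gamma variable with nonnegative entropy. In Frobenius-orthonormal coordinates, therefore,
$$\mathsf h(\mathbf G\mathbf G^{\mathsf H})\ge\frac{L(L-1)}2\log\big(2\pi e(M-L)\big).$$
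Dividing the matrix by $M$ subtracts $L^2\log M$. Consequently
$$\mathsf h(\widehat{\mathbf C}\mid U,V)\ge\frac{L^2}2\log\frac{2\pi e}M-o(L^2).$$
Together with (13) and (15), this gives $tR\le\frac12\log(1+2mRs)$.

**Step 6: conclusion.** In both cases,
$$\varphi_R(t)\le m\,s_X(t). \tag{16}$$
Letting $y\downarrow0$ shows that $X>0$ almost surely.

By continuity, (16) holds at $t=1$ and at both ends of every jump of the distribution function of $X$. Across a jump, $s_X$ is affine and $\varphi_R$ is convex. So (16) holds on all of $(0,1]$. Since $\mathbb EX\le1$, we get $m\ge\Lambda_R(X)\ge m^*$.

For isotropic pilots and large $L$, (12) is solved by $\alpha_k\equiv1$, with $p_k\le1+o(1)$. Then $P\le1$, so $s_X\le s_G$, and (16) gives $m\ge\Lambda_R(G)$. $\blacksquare$

### B. Proof of Theorem 3

Let $\Lambda_R(X)$ be finite, and scale $X$ so that $\sup_t\varphi_R(t)/s_X(t)=1$. Write $q=q_X$ and $q_*(u)=e^{Ru}$. Then $q\ge1$ and $\int_0^t(q^2-q_*^2)\ge0$ for all $t$.

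The function $1/q$ is positive and nonincreasing, so it is a mixture of indicators of intervals $[0,t]$. Hence
$$\int_0^1(q-q_*)\ge\int_0^1\frac{q^2-q_*^2}{2q}\ge0.$$
This shows $\Lambda_R(X)=(\mathbb EX)^2\ge c_R^2$.

For $P=e^{RU}$ we have $\mathbb E[PG]=c_R$ and $s_{PG}\ge g_{\min}^2\varphi_R$, which gives the upper bound. At $R=0$,
$$\Lambda_0(PG)=\frac{(\mathbb EP)^2}{(g_{\min}\operatorname{ess\,inf}P)^2},$$
and this is minimized by constant $P$. Finally, convexity of $\varphi_R$ gives $\Lambda_R(1)=\varphi_R(1)$. Dividing by $c_R^2$ gives the stated ratio. $\blacksquare$

### C. Proof of Lemma 1

Adding types only increases interference, and $\psi'$ is nonincreasing. So it suffices to show that every type is eventually deleted when all offsets $\tau\ge1$ are present.

In this infinite system, each $\mathcal U_r$ is closed under increasing $\tau$ and decreasing $a$. Indeed, if $\mathcal U_r$ has this property, then $\bar s_i(\mathcal U_r)$ is nondecreasing in $i$. The left side of (9) is then nonincreasing in $\tau$ and increasing in $a$, so $\mathcal U_{r+1}$ has the property too.

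The limit $\mathcal U_\infty=\bigcap_r\mathcal U_r$ contains no removable type, because (9) involves only finitely many types. Suppose it is nonempty. Then
$$\mathcal U_\infty=\{(a,\tau):a\le a_0,\ \tau\ge\tau_a\}$$
for some $a_0$ and finite $\tau_a$. Let $t=\sum_{a\le a_0}\pi_a$.

The sequence $\bar s_i=\bar s_i(\mathcal U_\infty)$ rises from $\bar s_0=0$ to $\sum_{a\le a_0}e_a=s_X(t)$, with increments
$$\bar s_i-\bar s_{i-1}=\frac1w\sum_{a\le a_0}e_a\,1\{\tau_a\le i<\tau_a+w\}.$$
Condition (9) fails at each $(a,\tau_a)$. Multiplying these inequalities by $\pi_a$ and summing gives
$$\sum_i\psi'(\bar s_i)(\bar s_i-\bar s_{i-1})<(1+4\eta)\,t.$$
The left side is a Riemann sum of mesh at most $\mathbb EX^2/w$, so it equals $\psi(s_X(t))-O(1/w)$. As $t\ge\pi_1$, this contradicts (8) for large $w$. $\blacksquare$

### D. Proof of Theorem 2

We analyze the random table and fix a good realization at the end.

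**Step 1: regularity.** Let $\kappa_h$ be the number of active users with header $h$, and let $\mathcal S=\{h:\kappa_h=1\}$. The $\kappa_h$ are independent binomial variables with means $(1+o(1))K/N_0\to0$. So, with probability tending to one,
$$|\mathcal S|=(1+o(1))K,\qquad\sum_{h:\kappa_h\ge2}\kappa_h^2=o(K),\qquad\max_h\kappa_h=O(\log L). \tag{17}$$
We condition on an activity pattern satisfying (17). For $h\in\mathcal S$, let $g_h$ and $\mathbf a_h$ denote the fading coefficient and the pilot of its active user. Together with the powers and offsets, these are i.i.d. over $h\in\mathcal S$.

There are $N_0e^{O(\ell)}=e^{o(L)}$ ways to choose a header and concatenate its inner words. By a chi-square tail bound and a union bound, with probability tending to one:

- every $\mathbf s_h$ and $\mathbf s_h'$ has energy $(1+o(1))P_hL_0/2$;
- every such concatenation within a segment has energy $(1+o(1))\beta P_hL_0$.

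The average of the $P_h$ tends to one, and $\beta<1$. So (2) holds with probability tending to one.

A slot is occupied with probability at most $w/\Theta$. Hence $\mathbb E[g_h\mathbf a_h\mathbf a_h^{\mathsf H}]\preceq\mathbf I$, and (SG) gives
$$\Big\|\sum_{h\in\mathcal S}g_h\mathbf a_h\mathbf a_h^{\mathsf H}\Big\|\le(1+o_P(1))K. \tag{18}$$
Split the remaining $o(K)$ active users into $O(\log L)$ groups, each with distinct headers. By (SG) applied to each group, they contribute $o(K)+O(L\log L)=o(K)$ to $\|\boldsymbol\Sigma\|$. Therefore
$$\|\boldsymbol\Sigma\|\le(1+o_P(1))K_\sigma. \tag{19}$$

**Step 2: the headers.** Let $G_h$ be the sum of the fading coefficients of the active users with header $h$. Before capping, $\hat g_h-G_h$ is the real part of
$$\sum_{h'\ne h}G_{h'}(\mathbf s_h^{\mathsf H}\mathbf s_{h'})(\mathbf s_{h'}'^{\,\mathsf H}\mathbf s_h')+\mathbf s_h^{\mathsf H}(\widehat{\boldsymbol\Sigma}-\boldsymbol\Sigma)_0\,\mathbf s_h'$$
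divided by a number of order $L^2$.

The sum has mean square $O(KL^2)=O(L^4/\ell)$. On the events of Step 1, Lemma 2(a) in Appendix E bounds the conditional mean square of the last term by $O(K_\sigma^2L^2/M)=O(L^4/\ell)$. Hence
$$\sum_h(\hat g_h-G_h)^2=O_P(N_0/\ell)=o_P(K). \tag{20}$$
It follows that $|\mathcal H\triangle\mathcal S|=o_P(K)$. Since the class endpoints are not atoms of $X$, it also follows that $\hat a_h$ is the class of $P_hg_h$ for all but $o_P(K)$ headers in $\mathcal S$.

**Step 3: scores under ideal cancellation.** Fix a stage $j$. For $h\in\mathcal S$, let $\mathbf p_h$ be the transmitted segments $0,\dots,j-1$, and let $\mathbf c_h$ be the transmitted segment $j$. Let $r(h)$ be the round in which the true type of $h$ is deleted. Define the ideal residuals
$$\mathbf W_r^\circ=\sum_{h\in\mathcal S:\ r(h)\ge r}g_h\mathbf c_h\mathbf p_h^{\mathsf H}+(\widehat{\boldsymbol\Sigma}-\boldsymbol\Sigma)_j.$$

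*Claim.* There is $c>0$ such that, uniformly in $h\in\mathcal S$ and $n\in[n_j]$, the following holds with probability $1-o(1)$. If the scores at position $n$ are computed from $\mathbf y=\mathbf W^\circ_{r(h)}\mathbf p_h$, then the true symbol beats every other symbol by at least $cL^2/n_j$.

To prove this, condition on $g_h$, $P_h$, $\tau_{h,j}$ and $\mathbf p_h$. Write $r=r(h)$, $d=d_j$, $v_i=v_i^r$ and $\rho=P_h\Theta/w$, and set
$$\nu=\|\mathbf p_h\|^2K_\sigma^2/M,\qquad \Omega=\sum_{i=\tau_{h,j}}^{\tau_{h,j}+w-1}\frac1{v_i}.$$
Here $\nu$ is of order $L^3/\ell$. The vector $\mathbf y[n,i]$ has three parts.

*The signal* is $g_h\|\mathbf p_h\|^2\mathbf c_h[n,i]$. Its energy is $O_P(dL^2)=o_P(d\nu)$, since $\ell=o(L)$.

*The interference* comes from the other headers in $\mathbf W_r^\circ$. Given their earlier segments, powers, fading coefficients and offsets, it has i.i.d. complex Gaussian entries of variance
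$$\frac\Theta w\sum_{h'\in\mathcal S\setminus\{h\}}g_{h'}^2P_{h'}\,|\mathbf p_{h'}^{\mathsf H}\mathbf p_h|^2\;1\{r(h')\ge r,\ \tau_{h',j}\le i<\tau_{h',j}+w\}.$$
Offsets in different segments are independent. So, given $g_{h'}$, $P_{h'}$ and $\tau_{h',j}$, the mean of $|\mathbf p_{h'}^{\mathsf H}\mathbf p_h|^2$ is at most $P_{h'}\|\mathbf p_h\|^2$. After division by $\|\mathbf p_h\|^2$, the summands are i.i.d. with bounded variance. By Chebyshev's inequality and (5), the displayed variance is at most
$$K\|\mathbf p_h\|^2\big(\bar s_i(\mathcal U_r)+o_P(1)\big)=\nu\big(v_i-1+o_P(1)\big).$$

*The sampling noise* has energy at most $(1+o_P(1))d\nu$, by Lemma 2(b) and (19). By Lemma 2(a), its inner product with the interference is $O_P(\sqrt d\,\nu)$.

Since $d\to\infty$, the three bounds give
$$\|\mathbf y[n,i]\|^2\le(1+o_P(1))\,d\nu v_i. \tag{21}$$

The inner words of wrong symbols are not transmitted, because $\kappa_h=1$. They are therefore independent of $\mathbf y$ under our conditioning. Given $\mathbf y$, each wrong score is centered Gaussian. By (21), its variance is at most $(1+o_P(1))V_0$, where $V_0=\rho d\nu\Omega/2$.

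The signal contributes $(1+o_P(1))S_0$ to the true score, where $S_0=g_h\|\mathbf p_h\|^2\rho d\Omega$. The other two parts contribute $O_P(\sqrt{d\nu})=O_P(\sqrt{V_0})$, again by Lemma 2(a) for the noise.

We have $\|\mathbf p_h\|^2\ge(1-o_P(1))\beta P_hjL/J$ and $\Theta d=(1+o(1))\beta L/(Jn_j)$. Using (4),
$$\frac{S_0^2}{2V_0}=g_h^2P_h\|\mathbf p_h\|^2\,\Theta d\,\frac M{K_\sigma^2}\,\frac\Omega w\ \ge\ (1-o_P(1))\,\beta^2\,\frac{2j\ell}{J^2n_j}\,(P_hg_h)^2\,\frac{m\Omega}w.$$
In class $a$ we have $(P_hg_h)^2\ge(1+\eta)^{-2}e_a/\pi_a$. Moreover $m/v_i=\psi'(\bar s_i(\mathcal U_r))$. So (9) and the definition of $n_j$ give
$$\frac{S_0^2}{2V_0}\ge(1-o_P(1))\,\frac{\beta^2(1+4\eta)}{(1+\eta)^3}\,\log Q.$$

By (10), the constant on the right exceeds one. Since $Q\to\infty$, the true score is $(1+o_P(1))S_0$. For a small constant $\zeta>0$, a Gaussian tail bound and a union bound show that all $Q-1$ wrong scores are below $(1-\zeta)S_0$ with probability $1-o(1)$. As $S_0$ is of order $L^2/n_j$, the claim follows.

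By Markov's inequality, the margin in the claim fails for only $o_P(Kn_j)$ pairs $(h,n)$.

**Step 4: a bound that is uniform over all decisions.** Let $\mathcal F_j$ be generated by the fading, the noise, all powers and offsets, and the table entries of segments $0,\dots,j-1$. Everything computed before stage $j$ is $\mathcal F_j$-measurable, since it uses only rows of $\mathbf Y$ in those segments. Given $\mathcal F_j$, the inner words of segment $j$ have independent Gaussian entries with bounded variances.

Let $\mathbf D$ be an $\mathcal F_j$-measurable matrix with at most $4K$ columns $\mathbf d_h$, indexed by headers. For a set $F$ of these headers, let $\mathbf D_F$ be the corresponding submatrix. For each $h\in F$, let $\tilde{\mathbf c}_h$ be any concatenation of inner words of $h$, with an arbitrary symbol and sign at each position. We claim that, with probability $1-o(1)$, simultaneously for all these choices,
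$$\Big\|\sum_{h\in F}\tilde{\mathbf c}_h\mathbf d_h^{\mathsf H}\Big\|_F\le C\Big(\sqrt L\,\|\mathbf D_F\|_F+\|\mathbf D\|\sqrt{|F|\ell+K}\Big). \tag{22}$$

For a fixed choice, the left side has mean $O(\sqrt L\|\mathbf D_F\|_F)$ and is an $O(\|\mathbf D\|)$-Lipschitz function of standard Gaussian variables. There are at most $2^{4K}(2Q)^{n_jf}=e^{O(K+f\ell)}$ choices with $|F|=f$. Gaussian concentration and a union bound prove (22).

**Step 5: error propagation.** We show by induction over the stages and rounds that only $o_P(K)$ headers in $\mathcal S$ are decoded wrongly. The number of induction steps is at most $JT$, a constant. Assume the statement holds before round $r$ of stage $j$.

Index columns by $\mathcal S\cup\mathcal H$. Let $\mathbf B$ have columns $\mathbf b_h=g_h\mathbf p_h$ for $h\in\mathcal S$ and zero otherwise. Extend $\widehat{\mathbf B}$ and $\widetilde{\mathbf B}$ by zero outside $\mathcal H$.

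All columns of $\mathbf B$ and $\widehat{\mathbf B}$ have energy $O(L)$. By (20) and the induction hypothesis, $\|\widehat{\mathbf B}-\mathbf B\|_F^2=o_P(KL)$. Capping singular values is the Frobenius projection onto an operator-norm ball. By (18), that ball contains $\mathbf B$ with probability tending to one. Hence
$$\|\widetilde{\mathbf B}-\mathbf B\|_F^2=o_P(KL),\qquad\|\widetilde{\mathbf B}\|=O(\sqrt K). \tag{23}$$

Let $\hat r(h)$ be the round assigned to $h$ by the algorithm. Set $\hat r(h)=\infty$ for $h\notin\mathcal H$. For $h\notin\mathcal S$, set $r(h)=\infty$ and let $\mathbf c_h$ be the segment selected by the zero codeword. The set
$$F=\{h:\hat r(h)<r,\ \hat{\mathbf c}_h\ne\mathbf c_h\}$$
has size $o_P(K)$. We have the identity
$$\mathbf W_r-\mathbf W_r^\circ=\boldsymbol\Delta+\sum_h\mathbf c_h\big(\mathbf b_h1\{r(h)<r\}-\tilde{\mathbf b}_h1\{\hat r(h)<r\}\big)^{\mathsf H}+\sum_{h\in F}(\mathbf c_h-\hat{\mathbf c}_h)\tilde{\mathbf b}_h^{\mathsf H},$$
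where $\boldsymbol\Delta$ is the contribution to $\boldsymbol\Sigma_j$ of the headers with $\kappa_h\ge2$. Each of the three terms has Frobenius norm $o_P(L\sqrt K)$:

- In $\boldsymbol\Delta$, different headers contribute independent centered matrices. So $\mathbb E\|\boldsymbol\Delta\|_F^2=O(L^2\sum_{\kappa_h\ge2}\kappa_h^2)=o(KL^2)$.
- In the second term, the vectors in parentheses are $\mathcal F_j$-measurable. Their total energy is $o_P(KL)$, by (23) and Step 2. The conditional mean square of the term is $O(L)$ times this energy.
- For the third term, apply (22) twice with $\mathbf D=\widetilde{\mathbf B}$. Here $\|\widetilde{\mathbf B}_F\|_F\le\|\mathbf B_F\|_F+\|\widetilde{\mathbf B}-\mathbf B\|_F=o_P(\sqrt{KL})$, and $|F|\ell+K=o_P(L^2)$.

Therefore
$$\|\mathbf W_r-\mathbf W_r^\circ\|_F=o_P(L\sqrt K). \tag{24}$$

For $h\in\mathcal S$ and a position $n$, let $\xi_{h,n}$ be the largest absolute change of a round-$r$ score when $\mathbf W_r^\circ\mathbf p_h$ is replaced by $\mathbf W_r\mathbf p_h$. Build $\tilde{\mathbf c}_h$ from the symbols and signs that attain these maxima. Since $v_i^r\ge1$, Cauchy–Schwarz gives
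$$\sum_{h\in\mathcal S}\sum_n\xi_{h,n}\le\|\mathbf W_r-\mathbf W_r^\circ\|_F\,\Big\|\sum_{h\in\mathcal S}\tilde{\mathbf c}_h\mathbf p_h^{\mathsf H}\Big\|_F.$$
By (22), (18) and $K\ell=O(L^2)$, the last factor is $O_P(L\sqrt K)$. With (24), the sum is $o_P(KL^2)$. Thus $\xi_{h,n}\ge cL^2/(2n_j)$ for only $o_P(Kn_j)$ pairs.

Consider the headers in $\mathcal S\cap\mathcal H_r$ whose class and earlier segments are correct. By the last bound and Step 3, they make $o_P(Kn_j)$ symbol errors in total. So only $o_P(K)$ of them exceed the correction radius $\lfloor\delta n_j\rfloor$. The headers excluded from this count also number $o_P(K)$. This completes the induction.

**Step 6: conclusion.** We have shown $|\mathcal A\triangle\widehat{\mathcal A}|=o_P(K)$. Since $|\widehat{\mathcal A}|\le2K$ and $|\mathcal A|/K$ is uniformly integrable, the error averaged over the table tends to zero. The table satisfies (2) and the energy bounds of Step 1 with probability tending to one. Hence some deterministic sequence of tables satisfies them and has $\varepsilon\to0$.

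Finally, suppose $K\cdot\mathsf{snr}\to\infty$. Every pilot has energy at most $C_1L$, where $C_1$ depends only on the law of $P$. Scaling all pilots by $C_1^{-1/2}$ is equivalent to multiplying $\sigma^2$ by $C_1$. This changes $K_\sigma$ by a factor $1+o(1)$, so the proof still applies. Now use the last coordinate, which the detector ignores, to raise each pilot's energy to exactly $L$. $\blacksquare$

### E. Error of the Sample Covariance Matrix

**Lemma 2.** Let $\widehat{\boldsymbol\Sigma}$ be the sample covariance of $M$ independent $\mathcal{CN}(0,\boldsymbol\Sigma)$ vectors. Fix vectors $\mathbf x,\mathbf p$ and an orthogonal projection $\boldsymbol\Pi$ of rank $d$.

(a) $\mathbb E|\mathbf x^{\mathsf H}(\widehat{\boldsymbol\Sigma}-\boldsymbol\Sigma)\mathbf p|^2\le\|\boldsymbol\Sigma\|^2\|\mathbf x\|^2\|\mathbf p\|^2/M$.

(b) If $d,M\to\infty$, then $\|\boldsymbol\Pi(\widehat{\boldsymbol\Sigma}-\boldsymbol\Sigma)\mathbf p\|^2\le(1+o_P(1))\,d\,\|\boldsymbol\Sigma\|^2\|\mathbf p\|^2/M$, uniformly in $\boldsymbol\Sigma$, $\mathbf p$ and $\boldsymbol\Pi$. $\square$

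*Proof:* By the fourth-moment formula for circular Gaussian variables, the expectation in (a) equals $(\mathbf x^{\mathsf H}\boldsymbol\Sigma\mathbf x)(\mathbf p^{\mathsf H}\boldsymbol\Sigma\mathbf p)/M$.

For (b), write $\widehat{\boldsymbol\Sigma}-\boldsymbol\Sigma=\boldsymbol\Sigma^{1/2}\mathbf E\,\boldsymbol\Sigma^{1/2}$, where $\mathbf E=\mathbf G\mathbf G^{\mathsf H}/M-\mathbf I$ and $\mathbf G$ is standard Gaussian. Put $\mathbf v=\boldsymbol\Sigma^{1/2}\mathbf p$. Conditioning on $\mathbf G^{\mathsf H}\mathbf v$ gives
$$\mathbf E\mathbf v=\zeta\mathbf v+\sqrt{\frac{1+\zeta}M}\,\|\mathbf v\|\,\mathbf g,$$
where $\zeta=O_P(M^{-1/2})$ and $\mathbf g$ is standard Gaussian on $\mathbf v^\perp$.

The matrix $\boldsymbol\Pi\boldsymbol\Sigma^{1/2}$ has rank at most $d$ and norm at most $\|\boldsymbol\Sigma\|^{1/2}$. So $\|\boldsymbol\Pi\boldsymbol\Sigma^{1/2}\mathbf g\|^2\le(1+o_P(1))d\|\boldsymbol\Sigma\|$. Together with $\|\mathbf v\|^2\le\|\boldsymbol\Sigma\|\|\mathbf p\|^2$, this gives the claimed bound for the second term. The term $\zeta\mathbf v$ contributes a norm of $O_P(\|\boldsymbol\Sigma\|\|\mathbf p\|/\sqrt M)$, which is negligible as $d\to\infty$. $\blacksquare$
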